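\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}

\begin{document}

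\title[Formality of anchor maps]{Formality of anchor maps and deformations of holomorphic Nambu--Poisson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the unobstructedness theorem of Hitchin and Fiorenza--Manetti from Poisson manifolds to Nambu--Poisson structures of any order on compact complex spaces, and we weaken its cohomological assumption. Under the original assumption we prove that the unobstructed directions split off a smooth factor of the Kuranishi space. For manifolds, the assumption can be dropped in dimension two and in no higher dimension. A further example shows that locally trivial deformations of a terminal Calabi--Yau threefold can be obstructed.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{hitchin}, building on work of Goto, Hitchin studied the class $[\pi^{\#}(\omega)]\in H^1(X,\Theta_X)$ obtained by contracting a holomorphic Poisson structure $\pi$ on a compact complex manifold $X$ with a closed $(1,1)$-form $\omega$. He proved that it is unobstructed if $X$ satisfies the $\de\debar$-lemma or if $H^2(X,\Oh_X)=0$. Fiorenza and Manetti \cite{FM} explained this by the formality of the Koszul bracket, first observed by Sharygin and Talalaev \cite{ST}. From a general formality theorem they deduced Hitchin's conclusion under the sole assumption that
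\begin{equation}\label{equ.FM}
H^2(X,\C)\longrightarrow H^2(X,\Oh_X)\quad\text{is surjective.}\tag{$*$}
\end{equation}

The algebraic part of \cite{FM} has since been extended to homotopy Batalin--Vilkovisky algebras by Braun and Lazarev \cite{BrL}, and to the operadic level by Guan and Muro \cite{GM}. The geometric part was carried over to Poisson deformations and coisotropic submanifolds by Bandiera and Manetti \cite{BM}, and was reproved by Gualtieri \cite{gualtieri}. To our knowledge \eqref{equ.FM} is still the weakest known assumption, and it was not known whether it can be omitted.

In this paper we replace the formality of a bracket by a formality property of the anchor map, which needs no Lie bracket on differential forms. Let $X$ be a compact complex space, possibly singular, and let $\pi$ be a Nambu--Poisson structure of order $k\ge2$ on it; order two means Poisson. The anchor map defines a space of \emph{Hitchin classes} in $H^1(X,\Theta_X)$, which on a manifold are the contractions of $\pi$ with closed forms of type $(k,0)+(k-1,1)$. Assume that
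\[ H^k(X,\C)\longrightarrow \HH^k(X,\ \Oh_X\to\Omega^1_X\to\cdots\to\Omega^{k-2}_X)\]
is surjective. This is \eqref{equ.FM} for $k=2$, and it always holds on K\"ahler manifolds. We prove that the Hitchin classes form the tangent space of a locally trivial deformation of $X$ over a smooth base (Theorem~\ref{thm.main}). In this statement the constants may be replaced by Casimir functions, which strictly weakens \eqref{equ.FM}. We also prove that the Kuranishi space of $(X,\pi)$ is a product, with a smooth factor tangent to the Hitchin directions (Theorem~\ref{thm.splitting}). Thus adding a Hitchin direction to \emph{any} first order deformation does not change whether it is obstructed, while \cite[Theorem 5.3]{FM} concerns the trivial first order deformation.

Besides \cite{FM}, some other cases of Theorem~\ref{thm.main} were known. For $k=\dim X$ and $X$ a K\"ahler manifold, it is Goto's extension \cite{goto} of the Bogomolov--Tian--Todorov theorem to effective anticanonical divisors. For manifolds with trivial canonical bundle it gives the criterion of Wan and Xia \cite[Theorem 1.5]{WX}. On singular spaces, the closest results are those on symplectic varieties \cite{BaL} and on split symplectic foliations \cite{BGL}. The range $2<k<\dim X$, the case of arbitrary singular Poisson spaces, the Casimir assumption and the product decomposition appear to be new.

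One would like all this to hold with no assumption, or at least for projective varieties with mild singularities. The last section disproves both statements. For every $n\ge3$ and $2\le k\le n$ there is an $n$-dimensional manifold with an obstructed Hitchin class, whereas there is none for $n=2$. For $k=2$ the theorem covers all projective varieties with log canonical singularities, but for $k=3$ its conclusion fails on a Calabi--Yau threefold with one terminal singular point. This answers negatively the question, raised in \cite[Introduction]{BGL}, whether the Bogomolov--Tian--Todorov theorem holds for locally trivial deformations. Finally, the Cartan-type assumption in the formality theorem of \cite{FM} cannot be omitted either.

\subsection*{Glossary and background}

We use freely differential graded Lie algebras (DGLA), $L_\infty$-morphisms and functors of Artin rings. A DGLA is \emph{homotopy abelian} if it is quasi-isomorphic to an abelian one.

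Complex spaces are Hausdorff and need not be reduced. We write $\Theta_X$ for the sheaf of derivations of $\Oh_X$, and $\Omega^\bullet_X$ for the de Rham complex of K\"ahler differentials. The symbol $R\Gamma$ denotes the Thom--Whitney totalization of the Godement resolution \cite{navarro}. It computes hypercohomology, and it sends sheaves of DGLAs and of modules over them to DGLAs and modules. The DGLA $R\Gamma(\Theta_X)$ governs the locally trivial deformations of $X$ \cite{hinich,FMM}. A first order deformation is \emph{obstructed} if it does not extend over $\C[[t]]$.

\section{Review of Nambu--Poisson structures}

Let $X$ be a complex space, $k\ge2$, and let $\pi\colon\Omega^k_X\to\Oh_X$ be an $\Oh_X$-linear map. Its \emph{anchor map} is
\[ \pi^{\#}\colon\Omega^{k-1}_X\to\Theta_X,\qquad \pi^{\#}(\alpha)(f)=\pi(\alpha\wedge df).\]
A vector field $\xi$ \emph{preserves} $\pi$ if $\xi(\pi(\beta))=\pi(L_\xi\beta)$ for every $k$-form $\beta$, where $L_\xi$ is the Lie derivative.

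\begin{definition}[\cite{takhtajan}]\label{def.nambu}
The map $\pi$ is a \emph{Nambu--Poisson structure of order $k$} if $\pi^{\#}(df_1\wedge\cdots\wedge df_{k-1})$ preserves $\pi$ for all local functions $f_1,\ldots,f_{k-1}$.
\end{definition}

For $k=2$ this is the Jacobi identity. On a manifold, the condition is satisfied by every $k$-vector field which, away from its zeros, is decomposable and spans an involutive distribution: there it equals $\de_1\wedge\cdots\wedge\de_k$ in suitable coordinates. So a possibly singular foliation of rank $k$, with a section of its anticanonical bundle, gives an example.

A local function $f$ is a \emph{Casimir} if $\pi(df\wedge-)=0$. Fix a subsheaf of $\C$-algebras $\sC\subset\Oh_X$ consisting of Casimir functions. The main choice is $\sC=\C$. Let $\Omega^\bullet_{X/\sC}$ be the quotient of $\Omega^\bullet_X$ by the ideal generated by $d\sC$; the anchor map factors through it. Consider the complex
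\[ \sZ=\bigl[\,\sC\to\Oh_X\xrightarrow{d}\Omega^1_{X/\sC}\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{k-2}_{X/\sC}\,\bigr],\]
placed in degrees $1-k,\ldots,0$. Let $\sG\subset\Theta_X$ be the sheaf of Lie algebras of vector fields which preserve $\pi$ and annihilate $\sC$. It acts on $\sZ$ by Lie derivative. For an integer $j$ we shall consider the condition
\begin{equation}
H^j(X,\sC)\longrightarrow\HH^j(X,\Omega^{\le k-2}_{X/\sC})\quad\text{is surjective.}\tag{$S_j$}
\end{equation}

\begin{lemma}\label{lem.anchor}
\begin{enumerate}
\item The formula $\rho(\beta)=\pi^{\#}(d\beta)$, for $\beta$ in the term of degree $0$, defines a morphism of complexes of $\sG$-modules $\rho\colon\sZ\to\sG$.
\item The projection $c\colon\sZ\to\sC[k-1]$ is a morphism to a trivial $\sG$-module. It is injective on $\HH^i$ if and only if $(S_{i+k-2})$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally $\beta$ is a finite sum of forms $f_1df_2\wedge\cdots\wedge df_{k-1}$, so $\rho(\beta)$ preserves $\pi$. It annihilates Casimir functions, hence it lies in $\sG$. Clearly $\rho$ vanishes on the image of the differential of $\sZ$. If $\xi$ preserves $\pi$, then $[\xi,\pi^{\#}(\alpha)]=\pi^{\#}(L_\xi\alpha)$, so $\rho$ is equivariant.

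The action on $\sC$ is trivial by the definition of $\sG$. The last assertion follows from the exact sequence
\[ H^{i+k-2}(X,\sC)\to\HH^{i+k-2}(X,\Omega^{\le k-2}_{X/\sC})\to\HH^i(X,\sZ)\xrightarrow{c}H^{i+k-1}(X,\sC).\qedhere\]
\end{proof}

\begin{definition}
A \emph{Hitchin class} (relative to $\sC$) is an element of the image of $\rho\colon\HH^1(X,\sZ)\to H^1(X,\Theta_X)$.
\end{definition}

Suppose that $X$ is a manifold and $\sC=\C$. By the Poincar\'e lemma, $\sZ$ is quasi-isomorphic to the sheaf of closed holomorphic $(k-1)$-forms. Therefore $\HH^i(X,\sZ)=H^{i+k-1}(F^{k-1})$, where $F^\bullet$ is the Hodge filtration of the smooth de Rham complex. The Hitchin classes are then the classes $[\pi^{\#}(\omega^{k-1,1})]$, with $\omega=\omega^{k,0}+\omega^{k-1,1}$ closed. If $X$ is compact and its Fr\"olicher spectral sequence degenerates at $E_1$, then every $(S_j)$ holds and $\HH^*(X,\sZ)\to H^*(X,\Omega^{k-1}_X)$ is surjective.

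\section{A formality criterion for morphisms of modules}

In this section we work over a field of characteristic $0$. Let $L$ be a DGLA and $V$ a differential graded $L$-module. Suppose given morphisms of complexes
\[ L\xleftarrow{\ \rho\ }V\xrightarrow{\ c\ }W,\qquad\text{with}\quad \rho(av)=[a,\rho(v)],\quad c(av)=0\]
for all $a\in L$ and $v\in V$. The product $(v,w)\mapsto\rho(v)w$ is a Leibniz bracket on $V$ \cite{LP}, but in general it is not skewsymmetric.

\begin{theorem}\label{thm.criterion}
Let $U\subset V$ be a graded subspace of cocycles, regarded as a DGLA with zero differential and zero bracket. Assume one of the following:
\begin{enumerate}
\item $H^*(c)$ is injective;
\item $H^2(c)$ is injective and $U\subset V^1$.
\end{enumerate}
Then there is an $L_\infty$-morphism $U\to L$ with linear part $\rho|_U$.
\end{theorem}

\begin{proof}
Put $P_n=\bigodot^n(U[1])$. The unshuffle coproduct makes $\prod_{n\ge1}\Hom^*(P_n,L)$ a DGLA and $\prod_{n\ge1}\Hom^*(P_n,V)$ a module over it, compatibly with $\rho$ and $c$. An $L_\infty$-morphism $U\to L$ is a sequence $x_n\in\Hom^1(P_n,L)$ such that
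\begin{equation}\label{equ.MC}
dx_n+\frac12\sum_{i+j=n}[x_i,x_j]=0\qquad(n\ge1).
\end{equation}
We construct elements $v_n\in\Hom^1(P_n,V)$, with $v_1$ the inclusion, such that
\begin{equation}\label{equ.linear}
dv_n+\sum_{i+j=n}x_iv_j=0,\qquad\text{where}\quad x_i:=\frac1i\,\rho(v_i).
\end{equation}
This suffices. Indeed, applying $\rho$ to \eqref{equ.linear} gives $n\,dx_n+\sum j[x_i,x_j]=0$. Since $[x_i,x_j]=[x_j,x_i]$, this is $n$ times \eqref{equ.MC}.

Equation \eqref{equ.linear} holds for $n=1$. Suppose it holds for all indices smaller than $n$, so that \eqref{equ.MC} does too, and put $o_n=\sum_{i+j=n}x_iv_j$. Then
\[ do_n=\sum_{i+j=n}\bigl((dx_i)v_j-x_i\,dv_j\bigr)=\sum_{a+b+j=n}\Bigl(-\frac12[x_a,x_b]v_j+x_a(x_bv_j)\Bigr)=0.\]
Moreover $c(o_n)=0$. Hence the class of $o_n$ lies in the kernel of
\[ \Hom^2(P_n,H^*(V))\to\Hom^2(P_n,H^*(W)).\]
This kernel is zero in both cases; in the second, $P_n$ is concentrated in degree $0$. So $o_n=-dv_n$ for some $v_n$.
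\end{proof}

\begin{remark}
If $H^*(c)$ is injective and $H^*(\rho)$ is surjective, a suitable choice of $U$ shows that $L$ is homotopy abelian. The argument above is a relative form of the $T^1$-lifting method of Ran and Kawamata \cite{ran,kawamata}. Related criteria for a whole DGLA to be homotopy abelian are in \cite{bandiera,iacono}. In our applications $L$ need not be homotopy abelian.
\end{remark}

\section{Formality of anchor maps}

\begin{theorem}\label{thm.main}
Let $\pi$ be a Nambu--Poisson structure of order $k$ on a compact complex space $X$, and let $\sC$ be a sheaf of algebras of Casimir functions.
\begin{enumerate}
\item If $(S_j)$ holds for every $j$, then $\rho\colon\HH^*(X,\sZ)\to H^*(X,\Theta_X)$ is induced by an $L_\infty$-morphism from the abelian DGLA $\HH^*(X,\sZ)$ to $R\Gamma(\Theta_X)$.
\item If $(S_k)$ holds, then $X$ has a locally trivial deformation over a smooth germ whose Kodaira--Spencer map is an isomorphism onto the space of Hitchin classes.
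\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.anchor}, we may apply Theorem~\ref{thm.criterion} to
\[ L=R\Gamma(\sG),\qquad V=R\Gamma(\sZ),\qquad W=R\Gamma(\sC[k-1]),\]
and compose the result with $L\to R\Gamma(\Theta_X)$. For (1), take for $U$ a space of representatives of $H^*(V)$.

For (2), take a space $U\subset V^1$ of cocycles mapping isomorphically onto the finite dimensional space of Hitchin classes. The $L_\infty$-morphism is then a Maurer--Cartan element over $\C[[U^\vee]]$. It defines a formal locally trivial deformation of $X$ with the required Kodaira--Spencer map. This deformation is induced by a formal map to the base of the semiuniversal locally trivial deformation, which exists as an analytic germ by \cite{FK}. By Artin's approximation theorem \cite{artin}, there is a convergent map with the same linear part.
\end{proof}

The discussion at the end of Section 1 now gives the following.

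\begin{corollary}\label{cor.kaehler}
Let $X$ be a compact manifold whose Fr\"olicher spectral sequence degenerates at $E_1$, for instance a K\"ahler manifold. For every Nambu--Poisson structure $\pi$ of order $k$, the image of
\[ \pi^{\#}\colon H^1(X,\Omega^{k-1}_X)\to H^1(X,\Theta_X)\]
is the tangent space of a deformation of $X$ over a smooth base.
\end{corollary}

For $k=2$, take as $\sC$ the sheaf $\mathcal{C}as$ of all Casimir functions. Then $\sZ$ is quasi-isomorphic to the sheaf $\mathcal{H}am=\Oh_X/\mathcal{C}as$ of Hamiltonian vector fields.

\begin{corollary}\label{cor.casimir}
Let $X$ be a compact complex Poisson space such that $H^2(X,\mathcal{C}as)\to H^2(X,\Oh_X)$ is surjective. Then the image of $H^1(X,\mathcal{H}am)\to H^1(X,\Theta_X)$ is the tangent space of a locally trivial deformation of $X$ over a smooth base.
\end{corollary}

This assumption follows from \eqref{equ.FM}, and Example~\ref{ex.weaker} shows that it is strictly weaker. The classes covered include all Hitchin classes relative to $\C$.

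\begin{example}\label{ex.dubois}
Let $X$ be a projective variety and $\underline{\Omega}^\bullet_X$ its filtered Du Bois complex. This is a resolution of $\C$ whose spectral sequence degenerates at $E_1$ \cite{dubois}. Hence every $(S_j)$ holds for $\sC=\C$, provided that $\Omega^p_X\to\underline{\Omega}^p_X$ is a quasi-isomorphism for $p\le k-2$. For $k=2$ this says that $X$ has Du Bois singularities, and log canonical singularities are Du Bois \cite{KK}. So Hitchin's theorem holds for every Poisson structure on a log canonical projective variety.
\end{example}

\section{An application to Kuranishi spaces}

In this section $X$ is compact and $\sC=\C$. A \emph{deformation of $(X,\pi)$} over a local Artin $\C$-algebra $A$ is a flat deformation $X_A$ of $X$, together with a lifting $\pi_A\colon\Omega^k_{X_A/A}\to\Oh_{X_A}$ of $\pi$ satisfying Definition~\ref{def.nambu}. When $k\ge3$ we also require $X_A$ to be locally trivial, which is automatic if $X$ is a manifold. No local triviality is required of $\pi_A$.

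Deformations of $X$, flat or locally trivial, glue by fibre products of structure sheaves, and the brackets $\pi_A(df_1\wedge\cdots\wedge df_k)$ glue with them. Let $T^1$ be the space of first order deformations of $(X,\pi)$. It is finite dimensional, because those which are trivial on $X$ come from $\Hom(\Omega^k_X,\Oh_X)$. By Schlessinger's theorem \cite{schlessinger} there is a semiuniversal formal deformation, over a complete local ring $(R,\mathfrak m)$.

Regluing the trivial first order deformation by a cocycle of $\sG$ defines a map $H^1(X,\sG)\to T^1$. Let $N\subset T^1$ be the image of its composition with $\rho\colon\HH^1(X,\sZ)\to H^1(X,\sG)$. Forgetting $\pi$ maps $N$ onto the Hitchin classes.

For a deformation over $A$, put
\[ \sZ_A=\bigl[\,A\to\Oh_{X_A}\to\cdots\to\Omega^{k-2}_{X_A/A}\,\bigr].\]

\begin{lemma}\label{lem.lifting}
If $(S_k)$ holds, then $\HH^1(X,\sZ_A)\to\HH^1(X,\sZ)$ is surjective for every deformation of $(X,\pi)$.
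\end{lemma}

\begin{proof}
The terms of $\sZ_A$ commute with base change. They are flat over $A$, by flatness of $X_A$ if $k=2$ and by local triviality if $k\ge3$. Hence a deformation over a small extension $0\to J\to B\to A\to0$ gives an exact sequence
\[ 0\to\sZ\otimes J\to\sZ_B\to\sZ_A\to0.\]
Projection onto the first terms maps it to a shift of the sequence of constant sheaves $0\to J\to B\to A\to0$, which splits over $\C$. So the composition
\[ \HH^1(X,\sZ_A)\to\HH^2(X,\sZ)\otimes J\xrightarrow{c}H^{k+1}(X,\C)\otimes J\]
is zero, where the first arrow is the connecting homomorphism. The second arrow is injective by Lemma~\ref{lem.anchor}. Thus $\HH^1(X,\sZ_B)\to\HH^1(X,\sZ_A)$ is surjective, and we conclude by induction on the length.
\end{proof}

\begin{theorem}\label{thm.splitting}
Assume $(S_k)$ for $\sC=\C$, and let $r=\dim N$. Then there is an isomorphism
\[ R\cong R'[[s_1,\ldots,s_r]],\]
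with $R'$ a complete local ring, such that the tangent vectors $\de/\de s_i$ form a basis of $N$. In particular, for $w\in T^1$ and $u\in N$, the deformation $w+u$ is obstructed if and only if $w$ is.
\end{theorem}

\begin{proof}
We first show that every $u\in N$, viewed as a derivation $R\to\C$, lifts to a derivation of $R$. Put $A=R/\mathfrak m^{n+1}$ and let $(X_A,\pi_A)$ be the restriction of the semiuniversal deformation. Choose a class in $\HH^1(X,\sZ)$ giving $u$, and lift it to $\HH^1(X,\sZ_A)$ by Lemma~\ref{lem.lifting}. Applying $\pi_A^{\#}d$ we get a cocycle $\xi_{ij}$ of $A$-linear vector fields preserving $\pi_A$.

Reglue the pullback of $(X_A,\pi_A)$ to $A[\eps]/(\eps^2)$ by the automorphisms $1+\eps\xi_{ij}$. The resulting deformation restricts to $(X_A,\pi_A)$ over $A$, and to $u$ over $\C[\eps]/(\eps^2)$. By semiuniversality it is induced by a homomorphism $R\to A[\eps]/(\eps^2)$ lifting the projection $R\to A$. The coefficient of $\eps$ is a derivation $R\to A$ lifting $u$. For each $n$ such derivations form a nonempty finite dimensional affine space. These spaces satisfy the Mittag-Leffler condition, so their inverse limit is nonempty.

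The rest of the proof is a lemma of Zariski \cite{zariski}, which we recall. Let $D_1,\ldots,D_r$ be derivations of $R$ lifting a basis of $N$. Choose $t_1,\ldots,t_r\in\mathfrak m$ such that the matrix $(D_it_j)$ is invertible, and put $I=(t_1,\ldots,t_r)$ and $R'=R/I$. Define a ring homomorphism
\[ \Phi\colon R\to R'[[s_1,\ldots,s_r]],\qquad \Phi(f)=\exp\Bigl(\sum s_iD_i\Bigr)f\bmod I.\]
It maps $I$ into $(s_1,\ldots,s_r)$. Consider
\[ R'[T_1,\ldots,T_r]\to\operatorname{gr}_IR\xrightarrow{\operatorname{gr}\Phi}R'[s_1,\ldots,s_r],\]
where the first arrow is the surjection $T_j\mapsto t_j$. The composition is the invertible linear substitution with matrix $(D_it_j)$. So $\operatorname{gr}\Phi$ is bijective, and by completeness so is $\Phi$. By construction $\de/\de s_i$ corresponds to $D_i$ at the origin.

The last assertion follows by adding linear terms to the $s$-coordinates of a formal arc.
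\end{proof}

\begin{remark}
If $R$ is the completed local ring of an analytic germ $S$, the $t_j$ can be chosen convergent. Analytic germs with isomorphic completions are isomorphic \cite{artin}, so $S\cong\{t=0\}\times(\C^r,0)$.
\end{remark}

\section{Counterexamples}

We do not claim that $(S_k)$ is necessary for an individual space. We show that it cannot be deleted from the statements. Unless otherwise specified, $\sC=\C$.

\begin{theorem}\label{thm.nakamura}
Let $2\le k\le n$. If $n=2$, every Hitchin class on a compact complex manifold of dimension $n$ is unobstructed. If $n\ge3$, there are a compact complex manifold of dimension $n$, a Nambu--Poisson structure $\pi$ of order $k$, and a closed $(k-1,1)$-form $\omega$ such that $[\pi^{\#}(\omega)]$ is obstructed at second order. For $k=2$, the form $\omega$ can be chosen real and nondegenerate.
\end{theorem}

\begin{proof}
The Fr\"olicher spectral sequence of a compact surface degenerates at $E_1$ \cite[IV.2.8]{BHPV}, so Corollary~\ref{cor.kaehler} settles the case $n=2$.

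For $n=3$ we use a manifold of Nakamura \cite{nakamura}. Let $\lambda>0$ be given by $e^\lambda=(3+\sqrt5)/2$. The numbers $e^{\pm\lambda}$ are the eigenvalues of a matrix in $SL_2(\Z)$, so $\operatorname{diag}(e^\lambda,e^{-\lambda})$ preserves a lattice $\Lambda\subset\R^2$. Let $M$ be the quotient of $\C^3$ by the group generated by the translations of $(z_2,z_3)$ by $\Lambda+i\Lambda$, the translation of $z_1$ by $2\pi i$, and the map
\[ (z_1,z_2,z_3)\mapsto(z_1+\lambda,\ e^\lambda z_2,\ e^{-\lambda}z_3).\]
It is a torus bundle over the elliptic curve $E=\C/(\lambda\Z+2\pi i\Z)$. All the tensors below are invariant and descend to $M$.

The $\debar$-closed form
\[ \eta=e^{2z_1}d\bar z_1\wedge d\bar z_3\otimes\de_2\]
has nonzero class in $H^2(M,\Theta_M)$. To see this, contract it with the holomorphic form $e^{-z_1}dz_2$ and multiply by the $\debar$-closed form $e^{-z_1}d\bar z_2\wedge dz_1\wedge dz_2\wedge dz_3$. The result is a nonzero constant multiple of the volume form, which is not $\debar$-exact.

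For $k=2$ take
\[ \pi=e^{z_1}\de_1\wedge\de_2,\qquad \omega=i\,dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_3-dz_3\wedge d\bar z_2.\]
This form is closed, real and nondegenerate. For $k=3$ take
\[ \pi=\de_1\wedge\de_2\wedge\de_3,\qquad \omega=dz_2\wedge dz_3\wedge d\bar z_1+e^{2z_1}dz_3\wedge dz_1\wedge d\bar z_3,\]
which is again closed. In both cases $\pi$ is decomposable and involutive. Up to sign, $\phi=\pi^{\#}(\omega)$ equals $d\bar z_1\otimes\xi_1+d\bar z_3\otimes\xi_3$, where
\[
\begin{array}{llll}
k=2:&\xi_1=ie^{z_1}\de_2,&\xi_3=-e^{z_1}\de_1,&[\xi_1,\xi_3]=ie^{2z_1}\de_2;\\[3pt]
k=3:&\xi_1=\de_1,&\xi_3=e^{2z_1}\de_2,&[\xi_1,\xi_3]=2e^{2z_1}\de_2.
\end{array}
\]
So the primary obstruction $[\phi,\phi]=2\,d\bar z_1\wedge d\bar z_3\otimes[\xi_1,\xi_3]$ is a nonzero multiple of $\eta$.

For general $n$, multiply $M$ by a torus with linear coordinates $w_1,\ldots,w_{n-3}$. For $0\le j\le n-3$, replace $\pi$ by $\pi\wedge\de_{w_1}\wedge\cdots\wedge\de_{w_j}$ and $\omega$ by $\omega\wedge dw_1\wedge\cdots\wedge dw_j$. This produces every order between $2$ and $n$. It changes $\phi$ at most by a sign, and $\eta$ stays nonzero in cohomology by the K\"unneth formula. For $k=2$, adding a K\"ahler form of the torus makes $\omega$ nondegenerate without changing $\phi$.
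\end{proof}

\begin{example}\label{ex.weaker}
By Theorems~\ref{thm.main} and~\ref{thm.nakamura}, the manifold $M$ does not satisfy \eqref{equ.FM}. Nevertheless Corollary~\ref{cor.casimir} applies to the Poisson structure $\de_2\wedge\de_3$ on $M$. Here $\mathcal{C}as=p^{-1}\Oh_E$, where $p\colon M\to E$ is the projection. The bundle $p$ is flat with holomorphic monodromy, so the Hodge decomposition of its fibres splits the maps
\[ R^qp_*\mathcal{C}as=\Oh_E\otimes R^qp_*\C\longrightarrow R^qp_*\Oh_M.\]
These sheaves are coherent on a curve, so both Leray spectral sequences have two columns. It follows that $H^2(M,\mathcal{C}as)\to H^2(M,\Oh_M)$ is surjective.
\end{example}

\begin{example}
Projectivity alone is not enough for Poisson spaces. Let $C$ be the cuspidal cubic, obtained by pinching $\proj^1$ at $t=0$. The vector field $\xi=t\de_t$ descends to $C$ and acts as the identity on $H^1(C,\Oh_C)\cong\C\{t\}/\C\{t^2,t^3\}$. Let $E$ be an elliptic curve with linear coordinate $w$, and give $X=C\times E$ the Poisson structure $\xi\wedge\de_w$.

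Let $a$ generate $H^1(C,\Oh_C)$, and put $b=[d\bar w]\in H^1(E,\Oh_E)$. The image of $a$ in $\HH^1(X,\sZ)$ gives the Hitchin class $a\,\de_w$, and the form $dw\wedge d\bar w$ gives $\pm b\,\xi$. For $\phi=a\,\de_w+b\,\xi$ we have $[\phi,\phi]=\pm2ab\,\de_w$, which is nonzero in $H^2(X,\Theta_X)$ by the K\"unneth formula. So $\phi$ is not tangent to a locally trivial deformation over a smooth base.
\end{example}

For $k=2$, Example~\ref{ex.dubois} shows that log canonical singularities cause no trouble. For $k=3$ even terminal ones do. The next example is built on a plane curve of Luengo \cite{luengo}, known to have an obstructed equisingular family; we give the computation in full.

\begin{theorem}\label{thm.CY}
There is a projective threefold $X$ with $K_X\cong\Oh_X$, $H^1(X,\Oh_X)=0$, and a single singular point, which is terminal, having the following properties.
\begin{enumerate}
\item Some class in $H^1(X,\Theta_X)$ does not extend to a locally trivial deformation over $\C[\eps]/(\eps^3)$.
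\item Every class in $H^1(X,\Theta_X)$ is a Hitchin class for the Nambu--Poisson structure of order $3$ dual to the volume form.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the toric $\proj^2$-bundle over $\proj^2$ with homogeneous coordinates $x,y,z$ of bidegree $(1,0)$, $u,v$ of bidegree $(3,1)$, and $w$ of bidegree $(0,1)$. The anticanonical bundle has bidegree $(9,3)$. Let $X\subset P$ be the anticanonical hypersurface
\[ u^3+v^3+\bigl(x^9+z(xz^3+y^4)^2\bigr)w^3=0.\]
Then $K_X$ is trivial, and $H^1(X,\Oh_X)=0$ because $H^1(P,\Oh_P)=H^2(P,K_P)=0$. The plane curve $x^9+z(xz^3+y^4)^2=0$ is singular only at $(0:0:1)$. So $X$ is singular only at the origin $o$ of the chart $z=w=1$, where its equation is
\[ f=u^3+v^3+(x+y^4)^2+x^9.\]
This germ is isomorphic to $u^3+v^3+x^2+y^{36}=0$. It is an isolated compound Du Val point, hence terminal \cite{reid}.

The Euler sequence presents $\Theta_P$ as the quotient of $\Oh(1,0)^3\oplus\Oh(3,1)^2\oplus\Oh(0,1)$ by $\Oh_P^2$. These line bundles push forward to sums of line bundles on $\proj^2$, with no higher direct images. Therefore $H^1(P,\Theta_P)=0$. Also $H^2(P,\Theta_P(-X))=H^2(P,\Omega^3_P)=0$. Hence $H^1(X,\Theta_P|_X)=0$, and an embedding in $P$ of an infinitesimal deformation of $X$ extends to every further lifting of it. Since $H^1(P,\Oh_P)=0$, embedded deformations are obtained by deforming the equation.

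\smallskip
\emph{Proof of (1).} Put $B=\C[\eps]/(\eps^3)$ and
\[ g=x^2y^3+x^5,\qquad \tilde f=u^3+v^3+(x+y^4+\eps g)^2+x^9.\]
The local deformation $\tilde f$ is trivial over $B$. Indeed, set $e=1+\eps g/x$ and $\mu=e^{-9/7}$. The substitution
\begin{equation}\label{equ.subst}
(x,y,u,v)\mapsto(\mu ex,\ \mu^{1/4}y,\ \mu^{2/3}u,\ \mu^{2/3}v)
\end{equation}
is the identity modulo $\eps$ and takes $f$ to $\mu^2\tilde f$.

The polynomial $(x+y^4)g$ has degree $9$. So $f+2\eps(x+y^4)g$ defines a global first order deformation of $X$. It is locally trivial, since it agrees with $\tilde f$ modulo $\eps^2$. Any lifting of it to $B$ has local equation
\[ f+2\eps(x+y^4)g+\eps^2h=\tilde f+\eps^2(h-g^2),\]
where $h$ comes from an anticanonical section. In particular $h(x,y,0,0)$ has degree at most $9$. By \eqref{equ.subst}, the germ of this lifting at $o$ is isomorphic to $f+\eps^2(h-g^2)=0$.

Suppose this germ is trivial. Then its equation is obtained from $f$ by a change of coordinates and multiplication by a unit, both trivial modulo $\eps$. That is,
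\[ f+\eps^2(h-g^2)=\exp(\eps D_1+\eps^2D_2)f,\]
where $D_1,D_2$ are differential operators of order at most one. Comparing coefficients gives $D_1f=0$ and then $h-g^2=D_2f$. Thus $h-g^2$ lies in the ideal generated by $f$ and its partial derivatives. This ideal is killed by
\[ \C\{x,y,u,v\}\to\C[y]/(y^{32}),\qquad x\mapsto-y^4,\quad u,v\mapsto0.\]
The image of $g^2$ is $(y^{11}-y^{20})^2=y^{22}-2y^{31}$. The image of $h$ has no term in $y^{31}$, because $4a+b=31$ has no solution in nonnegative integers with $a+b\le9$. This is a contradiction.

\smallskip
\emph{Proof of (2).} Let $\Omega$ generate $K_X$ and put $\pi(\beta)=\beta/\Omega$, which is holomorphic by normality. The sheaf $\sG$ is the kernel of the divergence $\Theta_X\to\Oh_X$. The map $\rho\colon\sZ\to\sG$ is a quasi-isomorphism away from $o$. Its cone therefore has cohomology sheaves supported at $o$ and in degrees $\le0$, and so $\HH^1(X,\sZ)\to H^1(X,\sG)$ is surjective.

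Since $H^1(X,\Oh_X)=0$, it remains to show that the divergence is a surjective map of sheaves. This is clear at smooth points. At $o$, use the weighted homogeneous equation above, with weights $\frac13,\frac13,\frac12,\frac1{36}$, its Euler field $\theta$, and its residue form $\Omega_0$. Then
\[ L_{\varphi\theta}\Omega_0=\bigl(\theta(\varphi)+\tfrac7{36}\varphi\bigr)\Omega_0,\]
and every convergent series has the form $\theta(\varphi)+\frac7{36}\varphi$ with $\varphi$ convergent. Finally, $\Omega=\psi\Omega_0$ for a unit $\psi$, and $L_\xi\Omega=L_{\psi\xi}\Omega_0$.
\end{proof}

\begin{remark}
The singular point of $X$ is isolated, rational and quasi-homogeneous. So the unobstructedness of locally trivial deformations of Calabi--Yau varieties with such singularities, announced in the preprint \cite{imagi}, cannot hold without further assumptions.
\end{remark}

We end with the formality theorem \cite[Theorem 4.3]{FM}. It concerns an even operator $\bi$ of order two with $\bi(1)=0$ on a commutative differential graded algebra, and the bracket
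\[ [a,b]_{\bl}=(-1)^{\bar a}\bigl(\bl(ab)-\bl(a)b\bigr)-a\,\bl(b),\qquad \bl=[\bi,d].\]
The conclusion is that the resulting DGLA is homotopy abelian, provided that $[\bl,\bi]$ also has order at most two. This proviso cannot be omitted, even if $\bl^2=0$.

\begin{example}
Let $A$ be the exterior algebra on generators $x,y,z$ of degree $1$, with $dx=dy=0$ and $dz=xy$. Let $\bi=\de_y\de_x$. Then $\bl(z)=1$, $\bl(xyz)=-xy$, and $\bl$ vanishes on the other monomials. So $\bl^2=0$, and $(A[1],d,[\,,\,]_{\bl})$ is a DGLA. Its bracket vanishes in cohomology, since $\bl=[\bi,d]$ makes the bracket of two cocycles exact. We have
\[ [x,y]_{\bl}=[x,xz]_{\bl}=0,\qquad [y,xz]_{\bl}=-dz,\qquad [x,z]_{\bl}=-x.\]
The triple Massey bracket of the cocycles $x,y,xz$ is therefore $\pm[x]\ne0$, with no indeterminacy. Hence this DGLA is not formal.
\end{example}

\begin{thebibliography}{99}

\bibitem{artin} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

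\bibitem{BGL} B. Bakker, H. Guenancia, C. Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. 228 (2022); arXiv:2012.00441.

\bibitem{BaL} B. Bakker, C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem{bandiera} R. Bandiera, \emph{Homotopy abelian $L_\infty$ algebras and splitting property}, Rend. Mat. Appl. 37 (2016).

\bibitem{BM} R. Bandiera, M. Manetti, \emph{On coisotropic deformations of holomorphic submanifolds}, arXiv:1301.6000.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BrL} C. Braun, A. Lazarev, \emph{Homotopy BV algebras in Poisson geometry}, arXiv:1304.6373.

\bibitem{dubois} Ph. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981), 41--81.

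\bibitem{FM} D. Fiorenza, M. Manetti, \emph{Formality of Koszul brackets and deformations of holomorphic Poisson manifolds}, arXiv:1109.4309. Numbering refers to the version dated May 14, 2012.

\bibitem{FMM} D. Fiorenza, M. Manetti, E. Martinengo, \emph{Cosimplicial DGLAs in deformation theory}, Comm. Algebra 40 (2012).

\bibitem{FK} H. Flenner, S. Kosarew, \emph{On locally trivial deformations}, Publ. Res. Inst. Math. Sci. 23 (1987), 627--665.

\bibitem{goto} R. Goto, \emph{Unobstructed K-deformations of generalized complex structures and bihermitian structures}, arXiv:0911.2958.

\bibitem{gualtieri} M. Gualtieri, \emph{Generalized K\"ahler metrics from Hamiltonian deformations}, arXiv:1807.09704.

\bibitem{GM} A. Guan, F. Muro, \emph{Operations on the de Rham cohomology of Poisson and Jacobi manifolds}, arXiv:2312.07321.

\bibitem{hinich} V. Hinich, \emph{Descent of Deligne groupoids}, Int. Math. Res. Not. (1997), 223--239.

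\bibitem{hitchin} N. Hitchin, \emph{Deformations of holomorphic Poisson manifolds}, arXiv:1105.4775.

\bibitem{iacono} D. Iacono, \emph{On the abstract Bogomolov--Tian--Todorov theorem}, Rend. Mat. Appl. 38 (2017).

\bibitem{imagi} Y. Imagi, \emph{Deformations of compact Calabi--Yau conifolds}, arXiv:2504.03243.

\bibitem{kawamata} Y. Kawamata, \emph{Unobstructed deformations. A remark on a paper of Z. Ran}, J. Algebraic Geom. 1 (1992), 183--190.

\bibitem{KK} J. Koll\'ar, S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010), 791--813.

\bibitem{LP} J.-L. Loday, T. Pirashvili, \emph{The tensor category of linear maps and Leibniz algebras}, Georgian Math. J. 5 (1998), 263--276.

\bibitem{luengo} I. Luengo, \emph{On the existence of complete families of projective plane curves, which are obstructed}, J. London Math. Soc. (2) 36 (1987), 33--43.

\bibitem{nakamura} I. Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975), 85--112.

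\bibitem{navarro} V. Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. 90 (1987), 11--76.

\bibitem{ran} Z. Ran, \emph{Deformations of manifolds with torsion or negative canonical bundle}, J. Algebraic Geom. 1 (1992), 279--291.

\bibitem{reid} M. Reid, \emph{Minimal models of canonical $3$-folds}, Adv. Stud. Pure Math. 1 (1983), 131--180.

\bibitem{schlessinger} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. 130 (1968), 208--222.

\bibitem{ST} G. Sharygin, D. Talalaev, \emph{On the Lie-formality of Poisson manifolds}, J. K-Theory 2 (2008), 361--384.

\bibitem{takhtajan} L. Takhtajan, \emph{On foundation of the generalized Nambu mechanics}, Comm. Math. Phys. 160 (1994), 295--315.

\bibitem{WX} X. Wan, W. Xia, \emph{Obstructions of deforming complex structures and cohomology contractions}, arXiv:2512.02446.

\bibitem{zariski} O. Zariski, \emph{Studies in equisingularity I}, Amer. J. Math. 87 (1965), 507--536.

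\end{thebibliography}

\end{document}
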